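\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fpa}{\varphi_{{\rm p},\alpha}}

\title[Long--range walks on arbitrary point sets]{Effective resistances and type of long--range random walks on arbitrary point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reversible walk with jump rates $1\wedge\dist(x,y)^{-s}$ on an arbitrary locally finite metric space. For $s<3$ we give explicit formulas, valid up to constants depending only on $s$, for the resistance between any two points and for the resistance to infinity. They provide a necessary and sufficient condition for transience in terms of volume growth alone. No such condition exists for $s\geq3$. For random subsets of $\bbR^d$ we determine how fast hole probabilities must decay in order to force transience. We also show that Poisson processes, stationary determinantal processes and percolation clusters have the type of the lattice for every non--increasing jump rate.
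\end{abstract}

\maketitle

\section{Introduction and results}

Let $S$ be a countable metric space in which balls are finite. Let $\varphi:[0,\infty)\to(0,1]$ be non--increasing, continuous at $0$ and vanishing at infinity. The random walk $(S,\varphi)$ jumps from $x$ to $y\neq x$ with probability proportional to $\varphi(\dist(x,y))$. We always assume that $\sum_y\varphi(\dist(x,y))<\infty$ for all $x$. The \emph{type} of the walk is its recurrence or transience. The basic example is a subset of $\bbR^d$ with
$$\fpa(t)=1\wedge t^{-d-\alpha},\qquad\alpha>0.$$
On $\bbZ^d$ this walk is transient if and only if $d\geq3$ or $\alpha<d$.

Motivated by hopping conduction, Caputo, Faggionato and Gaudilli\`ere \cite{CFG} asked which random sets have the type of the lattice, and how effective resistances grow on them. By comparison with $\bbZ^d$ they obtained sufficient conditions for each type, and they proved lower bounds on resistances. They noted that their conditions for transience are far from optimal.

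We approach these questions first with no randomness and no reference lattice. For rates decaying more slowly than $t^{-3}$ we compute resistances, up to constants, on \emph{every} set $S$. For faster decay we show that volume growth cannot decide the type, and we then turn to random sets.

\subsection{Resistor networks}
Write
$$\cE(u)=\frac12\sum_{y,z\in S}\varphi(\dist(y,z))\,(u(y)-u(z))^2 .$$
The effective resistances are
\begin{equation}\label{var}
R(x,y)=\sup_u\frac{(u(x)-u(y))^2}{\cE(u)},\qquad R(x)=\sup_u\frac{u(x)^2}{\cE(u)},
\end{equation}
where $u$ ranges over finitely supported functions. The walk is transient if and only if $R(x)<\infty$; see \cite[Chapter 2]{LP}. For $S\subset\bbR^d$, restricting the second supremum to functions supported in $[-n,n]^d$ defines the finite volume resistance $R_n(x)$. Balls $B(x,r)$ are open, and $V_x(r)$ is the number of points of $S$ in $B(x,r)$.

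\subsection{Arbitrary point sets}
Fix $x\in S$ and list the distances from $x$ to the points of $S$, with multiplicity, as $0=r_0<r_1\leq r_2\leq\cdots$. Set $r_n=\infty$ if $n\geq|S|$. For $0<\rho\leq\infty$ define
\begin{equation}\label{gamma}
\tau_x(r)=\sum_{y\in S}\varphi\bigl(\dist(x,y)\vee r\bigr),\qquad
\Gamma(x,\rho)=\sum_{n\geq1}\frac1{n(n+1)\,\tau_x(r_n\wedge\rho)}\,,
\end{equation}
with $\tau_x(\infty)=0$. Both quantities depend on $S$ only through the function $V_x$. We write $\tau_x^g$ and $\Gamma^g$ when $\varphi$ is replaced by another function $g$. We also set
$$\varphi^*(r)=\frac3{r^3}\int_0^rt^2\varphi(t)\,dt,\qquad\varphi^*(0)=\varphi(0).$$

\begin{Th}\label{main}
Suppose that $\varphi^*\leq A\varphi$ for some constant $A$. This holds for $\varphi(t)=1\wedge t^{-s}$, $0<s<3$, with $A=3/(3-s)$. Then, for every $S$, the following hold up to constants depending only on $A$.

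\smallskip\noindent
(i) If $S$ is infinite, then $R(x)\asymp\Gamma(x,\infty)$. In particular,
\begin{equation}\label{test}
(S,\varphi)\text{ is transient}\quad\Longleftrightarrow\quad\sum_{n\geq1}\frac1{n^2\,\tau_x(r_n)}<\infty .
\end{equation}

\noindent
(ii) If $\dist(x,y)=\rho>0$, then $R(x,y)\asymp\Gamma(x,\rho)+\Gamma(y,\rho)$.

\smallskip\noindent
(iii) The minimal continuous time chain $Y$ with jump rates $\varphi(\dist(\cdot,\cdot))$ satisfies, for all $t>0$,
$$\int_0^tP_x(Y_v=x)\,dv\asymp\sum_{n\geq1}\frac1{n^2}\Bigl(t\wedge\frac1{\tau_x(r_n)}\Bigr).$$
\end{Th}

The set $S$ may have arbitrarily dense clusters and arbitrarily large gaps. The total jump rates need not be bounded, and neither the metric nor the counting measure need be doubling.

The test \eqref{test} is unchanged if $V_x$ is replaced by a comparable function. Indeed $\tau_x$ is a positive combination of volumes of balls, and $\tau_x(r_n)$ is monotone in $n$. So the type is not altered if one moves the points without changing their distances to $x$, or deletes points while keeping a fixed fraction of each ball around $x$.

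The exponent $3$ is the exact limit of this phenomenon.

\begin{Th}\label{general}
(i) There is an absolute constant $c>0$ such that, for every $\varphi$ and every infinite $S$,
$$c\,\Gamma^{\varphi^*}(x,\infty)\leq R(x)\leq\Gamma^{\varphi(2\,\cdot)}(x,\infty).$$

\noindent
(ii) Let $\varphi(t)=1\wedge t^{-s}$ with $s\geq3$. There are two subsets of $\bbR$, both with $V_x(r)\asymp r^{s/2}\sqrt{\log r}$ for large $r$, one transient and the other recurrent.
\end{Th}

For $s>3$ we have $\varphi^*(t)\asymp1\wedge t^{-3}$. Part (i) then shows that every set with $V_x(r)=O(r^{3/2})$ is recurrent, because $\tau_x^{\varphi^*}(r_n)=O(1/n)$. The exponent $3/2$ cannot be increased; see Subsection \ref{ex}.

On the line, Theorem \ref{main} and its proof give the following.

\begin{Cor}\label{line}
Let $S\subset\bbR$ be such that $|S\cap[-r,r]|/r$ has a positive finite limit, and let $\varphi=\fpa$. Then the walk is transient for $\alpha<1$. Moreover, as $n\to\infty$,
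$$R_n(x)\asymp\log n\quad(\alpha=1),\qquad R_n(x)\asymp n^{\alpha-1}\quad(1<\alpha<2).$$
\end{Cor}

This applies to every stationary ergodic point process of positive finite intensity. The lower bounds were proved in \cite[Theorem 1.5]{CFG} for processes dominated by an i.i.d.\ field with exponential moments.

Earlier volume criteria for jump processes require some uniformity in space. The sufficient condition for recurrence of Masamune, Uemura and Wang \cite{MUW} involves the supremum over the space of truncated second moments of the kernel; see Shiozawa \cite{Sh} for transience criteria and further references. Two--sided heat kernel and capacity estimates are known for doubling measures \cite{CKW,BB,Ag}. B\"aumler \cite{Ba} gave an electrical proof of the classification on $\bbZ^d$. Closest in form to Theorem \ref{main} are the exact formulas for isotropic walks on ultrametric spaces \cite{BGPW}. We know of no earlier necessary and sufficient condition valid on all sets.

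The upper bounds come from an exactly solvable hierarchical network that lies below $(S,\varphi)$. The main point is the matching lower bound. It uses radial potentials that vary only at radii where a maximal function of the radial mass is small. This choice is inspired by the ``thin boundaries'' of non--homogeneous harmonic analysis \cite{To} and by the optimized radial cutoffs of \cite{BS}. The proofs are in Section \ref{res}.

\subsection{Transience and hole probabilities}
Let $S$ now be a point process on $\bbR^d$, not necessarily stationary. As in \cite{CFG}, put
$$\psi(t)=\sup_{z\in\bbZ^d}\bbP\bigl(S\cap B(z,t)=\emptyset\bigr).$$
By \cite[Theorem 1.2]{CFG}, transience of $(\bbZ^d,\fpa)$ passes to $S$ when $\psi(t)=O(t^{-\gamma})$ for some $\gamma>3d+\alpha$. The true requirement is much weaker, and it changes abruptly at $\alpha=d$.

\begin{Th}\label{holes}
(i) Let $0<\alpha<d$. If
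\begin{equation}\label{loglog}
\int_2^\infty\frac{\psi(t)}{t\log t}\,dt<\infty,
\end{equation}
then $(S,\fpa)$ is a.s.\ transient. Conversely, if a non--increasing function $\psi_0$ with values in $[0,1]$ violates \eqref{loglog}, then some point process with $\psi\leq\psi_0$ is a.s.\ recurrent.

\smallskip\noindent
(ii) Let $d\geq3$ and suppose that $\varphi(2t)\leq\varphi(t)/2$ for large $t$. There is $K=K(d)$ such that $(S,\varphi)$ is a.s.\ transient whenever
\begin{equation}\label{moment}
\sum_{j\geq0}\psi(2^j)\,\varphi(K2^j)^{-1/(d-1)}<\infty .
\end{equation}
For $\varphi=\fpa$ this holds if $\psi(t)=O(t^{-\gamma})$ with
$$\gamma>\gamma_c:=\frac{d+\alpha}{d-1}\,.$$

\noindent
(iii) Let $d\geq3$, $\alpha>d$ and $\gamma<\gamma_c$. There is a stationary point process, dominated by a Poisson process, such that $\psi(t)=O(t^{-\gamma})$ and $(S,\fpa)$ is a.s.\ recurrent.
\end{Th}

The proof is in Section \ref{holesec}. We make no claim of optimality when $\alpha=d$ or $\gamma=\gamma_c$.

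\subsection{Examples with a general jump rate}
For the three main examples of \cite{CFG}, equality of type with the lattice holds for all monotone rates.

\begin{Th}\label{same}
Suppose that $\int_0^\infty t^{d-1}\varphi(t)\,dt<\infty$. Let $S$ be a homogeneous Poisson process, a stationary determinantal process with Hermitian kernel and positive intensity, or the infinite cluster of super--critical Bernoulli percolation on $\bbZ^d$. Then $(S,\varphi)$ has a.s.\ the type of $(\bbZ^d,\varphi)$.
\end{Th}

In \cite{CFG} this is proved for $\fpa$ and for $e^{-t^\beta}$, with the restriction $\beta<d$ for determinantal processes in $d\geq3$. For the other two examples in $d\geq3$ it is proved there for all $\varphi$. Rousselle \cite{Ro} has related results for Delaunay and similar graphs. Our proof, in Section \ref{comp}, refines the comparison method of \cite{CFG}.

\section{Two--sided bounds on the effective resistance}\label{res}

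In this section $x$ is fixed. We write $|z|=\dist(x,z)$ and $V=V_x$, and $\|u\|$ denotes the norm of $\ell^2(S)$. Since $r_n<\rho$ exactly when $n<V(\rho)$,
\begin{equation}\label{split}
\Gamma^g(x,\rho)=\sum_{1\leq n<V(\rho)}\frac1{n(n+1)\tau_x^g(r_n)}+\frac1{V(\rho)\,\tau_x^g(\rho)}\,,\qquad\rho<\infty .
\end{equation}

\subsection{Upper bounds}
Enumerate $S$ as $x_0=x,x_1,\dots$ with $|x_n|=r_n$. Let $\bar u_n$ be the average of $u$ over $x_0,\dots,x_{n-1}$, and put $\delta_n=\bar u_n-\bar u_{n+1}$ for $1\leq n<|S|$.

\begin{Le}\label{hardy}
With $g=\varphi(2\,\cdot)$, every function $u$ satisfies
\begin{equation}\label{h1}
\cE(u)\geq\sum_{1\leq n<|S|}n(n+1)\,\tau_x^g(r_n)\,\delta_n^2 .
\end{equation}
Consequently, for finite $N\leq|S|$,
\begin{equation}\label{h2}
(u(x)-\bar u_N)^2\leq\cE(u)\sum_{1\leq n<N}\frac1{n(n+1)\tau_x^g(r_n)}\,.
\end{equation}
\end{Le}

\begin{proof}
We have $u(x_n)-\bar u_n=-(n+1)\delta_n$. Induction on $m$ gives Helmert's classical decomposition
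\begin{equation}\label{helmert}
\sum_{i<m}(u(x_i)-\bar u_m)^2=\sum_{n<m}n(n+1)\delta_n^2 .
\end{equation}
Therefore
$$\sum_{i<m}(u(x_i)-u(x_m))^2=m(m+1)^2\delta_m^2+\sum_{n<m}n(n+1)\delta_n^2 .$$
For $i<m$ we have $\dist(x_i,x_m)\leq2r_m$, so this pair has conductance at least $g(r_m)$. Multiply the last identity by $g(r_m)$ and sum over $m$. The coefficient of $n(n+1)\delta_n^2$ is
$$(n+1)g(r_n)+\sum_{m>n}g(r_m)=\tau_x^g(r_n).$$
This proves \eqref{h1}. Since $u(x)-\bar u_N=\sum_{n<N}\delta_n$, Schwarz' inequality gives \eqref{h2}.
\end{proof}

\subsection{Lower bounds}
The function $\varphi^*(r)=3\int_0^1t^2\varphi(rt)\,dt$ is continuous and non--increasing. It tends to $0$ at infinity and satisfies
\begin{equation}\label{star}
\varphi\leq\varphi^*,\qquad\varphi^*(r/2)\leq8\varphi^*(r).
\end{equation}
In this subsection $\tau=\tau_x^{\varphi^*}$, which we assume finite, and all constants are absolute. By dominated convergence $\tau$ is continuous and decreases to $0$. Also $\tau(r/2)\leq8\tau(r)$.

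\begin{Le}\label{cut}
For every $r>0$ there is $f:S\to[0,1]$, equal to $1$ on $\{|z|\leq r/4\}$ and to $0$ on $\{|z|\geq r/2\}$, such that $\cE(f)\leq C\,V(r)\tau(r)$.
\end{Le}

\begin{proof}
Let $\mu$ be the measure on $\bbR$ with a unit atom at $|z|$ for each $z\in B(x,r)$. Put $\lambda=16V(r)/r$. Let $G$ be the set of $t\in[r/4,r/2]$ such that $\mu(I)\leq\lambda|I|$ for every interval $I\ni t$. By the weak type bound for the Hardy--Littlewood maximal function on the line, this condition fails on a set of length at most $2V(r)/\lambda=r/8$. Hence $|G|\geq r/8$. Define
$$h(a)=\frac{|G\cap[a,\infty)|}{|G|},\qquad f(z)=h(|z|).$$
For $a<b$ we have $(h(a)-h(b))^2\leq(8/r)^2(b-a)\,|G\cap[a,b]|$. Moreover $\dist(z,z')\geq\bigl||z|-|z'|\bigr|$. So the pairs inside $B(x,r)$ contribute to $\cE(f)$ at most
\begin{equation}\label{inner}
\frac{64}{r^2}\int_Gdt\iint_{a\leq t\leq b}(b-a)\,\varphi(b-a)\,\mu(da)\mu(db).
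\end{equation}

Fix $t\in G$. The pairs with $a\leq t\leq b$ and $b-a\leq\ell$ have mass at most $\mu([t-\ell,t])\,\mu([t,t+\ell])\leq\lambda^2\ell^2$. Thus those with $\ell/2<b-a\leq\ell$ contribute to the double integral at most
$$\lambda^2\ell^3\varphi(\ell/2)\leq C\lambda^2\int_{\ell/4}^{\ell/2}v^2\varphi(v)\,dv .$$
Summing over $\ell=r,r/2,r/4,\dots$ bounds the double integral by $C\lambda^2r^3\varphi^*(r)$. Hence \eqref{inner} is at most $CV(r)^2\varphi^*(r)\leq CV(r)\tau(r)$.

Any other pair that contributes has $|z|<r/2$ and $|z'|\geq r$. Its conductance is at most $\varphi(|z'|/2)\leq8\varphi^*(|z'|)$. Such pairs contribute at most $8V(r)\tau(r)$.
\end{proof}

We now add up these cutoffs. The scales are chosen so that $\tau$, rather than the radius or the volume, varies geometrically.

\begin{Le}\label{lower}
For $0<\rho<\infty$ there is a non--zero function $u$ supported in $B(x,\rho)$ such that
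$$u(x)^2\geq c\,\Gamma^{\varphi^*}(x,\rho)\,\bigl(\cE(u)+\tau(\rho)\|u\|^2\bigr).$$
\end{Le}

\begin{proof}
Let $M=8^3$ and $\rho_0=\rho$. As long as $M\tau(\rho_k)<\tau(0)$, choose $\rho_{k+1}\in(0,\rho_k/8]$ with $\tau(\rho_{k+1})=M\tau(\rho_k)$. This is possible because $\tau$ is continuous and $\tau(\rho_k/8)\leq M\tau(\rho_k)$. The procedure stops at an index $k_*$ with $\tau(0)\leq M\tau(\rho_{k_*})$. Put
$$V_k=V(\rho_k),\qquad\tau_k=\tau(\rho_k),\qquad\theta_k=\frac1{V_k\tau_k},\qquad\Theta=\sum_{k=0}^{k_*}\theta_k .$$

In the series \eqref{gamma} for $\Gamma^{\varphi^*}$, the terms with $r_n\geq\rho$ add up to $\theta_0$. Those with $\rho_{k+1}\leq r_n<\rho_k$ have $n\geq V_{k+1}$, and add up to at most $1/(V_{k+1}\tau_k)=M\theta_{k+1}$. The remaining ones add up to at most $1/\tau_{k_*}$. Therefore
\begin{equation}\label{gt}
\Gamma^{\varphi^*}(x,\rho)\leq M\bigl(\Theta+1/\tau(0)\bigr).
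\end{equation}

Let $D$ be the bilinear form associated with $\cE(u)+\tau(\rho)\|u\|^2$. Let $f_k$ be the cutoff of Lemma \ref{cut} at radius $\rho_k$. We claim that
\begin{equation}\label{cross}
|D(f_j,f_k)|\leq C\,V_k\tau_j,\qquad j\leq k .
\end{equation}
The $\ell^2$ part is at most $\tau_0V_k\leq\tau_jV_k$. For $j=k$ the energy is bounded by Lemma \ref{cut}. For $j<k$, a pair contributes to $\cE(f_j,f_k)$ only if one endpoint has $|z|<\rho_k/2\leq\rho_j/16$ and the other has $|z'|>\rho_j/4$. Then $\dist(z,z')\geq(|z'|\vee\rho_j)/8$. By \eqref{star} the total conductance of these pairs is at most $MV_k\tau_j$. This proves \eqref{cross}.

The function $u=\sum_k\theta_kf_k$ has $u(x)=\Theta$ and
$$D(u,u)\leq C\sum_{j\leq k}\theta_j\theta_kV_k\tau_j=C\sum_{j\leq k}\theta_jM^{j-k}\leq C'\Theta .$$
So $u(x)^2/D(u,u)\geq\Theta/C'$. For the indicator of $\{x\}$ the same ratio is at least $1/(2\tau(0))$. By \eqref{gt}, one of these two functions has the required property.
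\end{proof}

\subsection{Proof of Theorem \ref{general} (i) and Theorem \ref{main}}
If $S$ is infinite and $u$ is finitely supported, then $\bar u_N\to0$. So \eqref{h2} gives the upper bound in Theorem \ref{general} (i). The lower bound is trivial if $\tau_x^{\varphi^*}=\infty$. Otherwise it follows from Lemma \ref{lower} by letting $\rho\to\infty$.

Now assume $\varphi^*\leq A\varphi$. By \eqref{star} we get $\varphi(t)\leq8A\,\varphi(2t)$. Hence $\varphi$, $\varphi^*$, $\varphi(2\,\cdot)$ and $\varphi(3\,\cdot)$ are comparable, and part (i) of Theorem \ref{main} follows.

\smallskip\noindent
\emph{Part (ii).} Since $y\notin B(x,\rho)$, Lemma \ref{lower} gives $R(x,y)\geq c\,\Gamma(x,\rho)$. The same holds with $x$ and $y$ exchanged.

For the upper bound consider the probability measure
$$\nu(z')=\varphi(|z'|\vee\rho)/\tau_x(\rho).$$
Let $B$ be either $B(x,\rho)$ or $B(y,\rho)$, and let $\bar u_B$ be the average of $u$ on $B$. For $z\in B$ and $z'\in S$ we have $\dist(z,z')\leq3(|z'|\vee\rho)$. Hence $\varphi(\dist(z,z'))\geq c\,\tau_x(\rho)\nu(z')$, and Jensen's inequality gives
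$$(\bar u_B-\nu(u))^2\leq\frac1{|B|}\sum_{z\in B}\sum_{z'}\nu(z')(u(z)-u(z'))^2\leq\frac{C\,\cE(u)}{|B|\,\tau_x(\rho)}\,.$$
Also $\tau_y(\rho)\leq C\tau_x(\rho)$, since $\dist(y,z')\vee\rho\geq(|z'|\vee\rho)/2$. Combining this with \eqref{h2} and \eqref{split}, centered at $x$ and at $y$, we obtain
$$(u(x)-\nu(u))^2\leq C\,\Gamma(x,\rho)\cE(u),\qquad(u(y)-\nu(u))^2\leq C\,\Gamma(y,\rho)\cE(u).$$
This proves (ii).

\smallskip\noindent
\emph{Part (iii).} Put $m=1/t$. The return probability is non--increasing by the spectral theorem. So the integral in (iii) is comparable to
$$G_m=\int_0^\infty e^{-mv}P_x(Y_v=x)\,dv=\sup_u\frac{u(x)^2}{\cE(u)+m\|u\|^2}\,,$$
the supremum being over finitely supported $u$. The series in (iii) is comparable to
$$H_m=\sum_{n\geq1}\frac1{n(n+1)\,(\tau_x(r_n)+m)}\,.$$

By \eqref{helmert}, $\|u\|^2\geq N\bar u_N^2+\sum_{n<N}n(n+1)\delta_n^2$. Use this with \eqref{h1}, and apply Schwarz' inequality to $u(x)=\bar u_N+\sum_{n<N}\delta_n$. We get
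$$G_m\leq\frac1{mN}+C\sum_{1\leq n<N}\frac1{n(n+1)(\tau_x(r_n)+m)}\,.$$
Taking $N=|S|$, or letting $N\to\infty$, gives $G_m\leq CH_m$.

If $m\geq\tau_x^{\varphi^*}(0)$, the indicator of $\{x\}$ gives $G_m\geq1/(2m)\geq H_m/2$. Otherwise choose $\rho$ with $\tau_x^{\varphi^*}(\rho)=m$. Then $\tau_x^{\varphi^*}(r_n\wedge\rho)=\tau_x^{\varphi^*}(r_n)\vee m$, and Lemma \ref{lower} gives $G_m\geq cH_m$. \qed

\subsection{Proof of Corollary \ref{line}}
Here $s=1+\alpha<3$. For large $n$ and $\rho$ we have $r_n\asymp n$ and $V(\rho)\asymp\rho$. Both $\tau_x(\rho)$ and $T(\rho):=\sum_{|z|\geq\rho}\varphi(2|z|)$ are of order $\rho^{-\alpha}$. By \eqref{split},
$$\Gamma(x,\rho)\asymp\sum_{n\leq\rho}n^{\alpha-2}+\rho^{\alpha-1}.$$
This gives transience for $\alpha<1$. Lemma \ref{lower} with $\rho=n/2$ gives the lower bounds on $R_n(x)$.

For the upper bounds take $\rho=2n$. If $u$ vanishes outside $B=B(x,\rho)$, the pairs leaving $B$ show that $\cE(u)\geq V(\rho)T(\rho)\,\bar u_B^2$. With \eqref{h2} this yields $R_n(x)\leq C\,\Gamma(x,2n)$. \qed

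\subsection{Proof of Theorem \ref{general} (ii)}\label{ex}
For $k\geq1$ let $m_k=\lceil2^{k(s/2-1)}\sqrt k\,\rceil$. The set $S_1$ has $m_k$ points in $[i,i+1)$ for each integer $i\in[2^k,2^{k+1})$. The set $S_2$ has a cluster of $2^km_k$ points in $[2^k,2^k+1)$ for each $k$. Both sets have the stated volume growth.

Define an ultrametric $d'$ on $S_2$ as follows. Distinct points of one cluster are at distance $1$, and points of clusters $j<k$ are at distance $2^{ks/2}$. The conductances of $S_2$ are comparable to $(d')^{-2}$, so Theorem \ref{main} applies to $d'$. The $k$--th cluster contributes to \eqref{test} an amount of order $2^{ks}/(2^km_k)^2\asymp1/k$. Hence $S_2$ is recurrent.

Now let $u$ be finitely supported on $S_1$, and let $a_k$ be its average over $[2^k,2^{k+1})$. For $0\leq j\leq k$ divide $J_k=[2^k,2^{k+2})$ into $3\cdot2^{k-j}$ intervals of length $2^j$. Each contains at least $2^jm_k$ points. The quantity $|a_k-a_{k+1}|$ is at most the sum of the absolute differences between the averages of $u$ over consecutive intervals. The inequalities of Schwarz and Jensen give
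$$m_k^2\,2^{-k}(a_k-a_{k+1})^2\leq3\cdot2^{-3j}\sum_{y,z\in S_1\cap J_k:\ |y-z|<2^{j+1}}(u(y)-u(z))^2 .$$
Multiply by $2^{j(3-s)}$ and sum over $j$ and $k$:
$$\sum_kb_k(a_k-a_{k+1})^2\leq C\,\cE(u),\qquad b_k=m_k^2\,2^{-k}\sum_{j=0}^k2^{j(3-s)} .$$
We have $b_k\geq k^2$ if $s=3$, and $b_k\geq2^{k(s-3)}$ if $s>3$. Thus $\sum_k1/b_k<\infty$ and $a_1^2\leq C\cE(u)$. Since all conductances in $S_1\cap[2,4)$ are positive, $R(x)<\infty$ for $x$ in this set. So $S_1$ is transient. \qed

\smallskip
Taking instead $m_k=\lceil2^{k(D-1)}\rceil$ gives a transient set with volume growth $r^D$, for any $D\in(3/2,s)$.

\section{Proof of Theorem \ref{holes}}\label{holesec}

From now on $|\cdot|$ is the Euclidean norm.

\subsection{The case $\alpha<d$}
Since $\psi$ is non--increasing, for any $a>0$ and $b>1$ condition \eqref{loglog} is equivalent to $\sum_j\psi(\exp(ab^j))<\infty$.

Fix $\varepsilon>0$ so small that $D=d(1-\varepsilon)/(1+\varepsilon)$ satisfies $2D>d+\alpha$. For large $r$, the ball $B(0,r)$ contains at least $cr^{d(1-\varepsilon)}$ disjoint balls of radius $r^\varepsilon$ centered on $\bbZ^d$. By Markov's inequality, more than half of them are empty with probability at most $2\psi(r^\varepsilon)$. Apply the Borel--Cantelli lemma along $r=\exp((1+\varepsilon)^j)$. It follows that a.s.\ $|S\cap B(0,r)|\geq cr^D$ for all large $r$.

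Thus for any $x\in S$ we have $r_n\leq Cn^{1/D}$, and
$$\tau_x^{\varphi(2\,\cdot)}(r_n)\geq n\varphi(2r_n)\geq c\,n^{1-(d+\alpha)/D}.$$
Theorem \ref{general} (i) gives $R(x)\leq C\sum_nn^{-3+(d+\alpha)/D}<\infty$.

For the converse take $b>d/\alpha$ and $L_j=\exp(b^j)$. Independently for each $j$, remove from $\bbZ^d$ the shell $\{L_{2j}<|z|\leq L_{2j+1}\}$ with probability $\psi_0(L_{2j+1})$. Suppose that $z\in\bbZ^d$ and $B(z,t)$ is empty. Then $z$ lies in a removed shell, say the $j$--th, and $t\leq L_{2j+1}$ because the origin is never removed. Hence $\psi\leq\psi_0$.

Almost surely infinitely many shells are removed. For such $j$ the indicator of $\{|z|\leq L_{2j}\}$ has energy at most $CL_{2j}^dL_{2j+1}^{-\alpha}$, which tends to $0$. So the walk is recurrent. \qed

\subsection{Transience along random rays}
We use the method of random paths \cite[Chapter 2]{LP}, discarding the rays that meet a large hole too early. By \eqref{moment} we have $\psi(t)\to0$, so $S$ is a.s.\ non--empty. Put $\varrho(z)=1+\dist(z,S)$.

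Consider the cubes $Q=2^j(m+[0,1)^d)$ with $j\geq0$ and $m\in\bbZ^d$, and write $\ell_Q=2^j$. Call $Q$ \emph{active} if $\ell_Q\leq\varrho(z)<2\ell_Q$ for some $z\in Q$. For large $j$ this forces one of boundedly many balls of radius $2^{j-1}$, centered on $\bbZ^d$, to be empty. So $Q$ is active with probability at most $p_j$, where $p_j=C\psi(2^{j-1})$ for large $j$ and $p_j=1$ otherwise.

For active $Q$ let $\pi(Q)$ be a point of $S$ closest to the center of $Q$. Call an active cube $Q'$ a \emph{neighbor} of $Q$ if $\ell_{Q'}/\ell_Q\in[1/2,2]$ and $\dist(Q,Q')\leq\ell_Q$. In that case $|\pi(Q)-\pi(Q')|\leq K_0\ell_Q$, with $K_0=K_0(d)$. We take $K=2K_0$.

Given a finitely supported $u$, let $\Delta_Q$ be the maximum of $|u(\pi(Q))-u(\pi(Q'))|$ over the neighbors $Q'$ of $Q$. A point of $S$ is the image of boundedly many active cubes of each size. The assumption on $\varphi$ gives $\sum_{j:K_02^j\geq r}\varphi(K_02^j)\leq C\varphi(r)$. Therefore
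\begin{equation}\label{whit}
\sum_{Q\text{ active}}\varphi(K_0\ell_Q)\,\Delta_Q^2\leq C\,\cE(u).
\end{equation}

Let $a_Q\leq C(1+|m|)^{1-d}$ be the probability that a ray from the origin with uniform direction meets $Q$. Put $n_j=\varphi(K_02^j)^{-1/(d-1)}$. Call $Q$ \emph{near} if $|m|<n_j$, and \emph{far} otherwise. Since $d\geq3$,
$$\bbE\sum_{Q\text{ near, active}}a_Q\leq C\sum_jp_jn_j,\qquad
\bbE\sum_{Q\text{ far, active}}\frac{a_Q^2}{\varphi(K_0\ell_Q)}\leq C\sum_jp_j\,n_j^{2-d}\,n_j^{d-1}.$$
Both bounds are finite by \eqref{moment}. Fix a realization for which both sums converge. Choose $J$ such that the sum of $a_Q$ over near active cubes with $j>J$ is at most $1/2$. Let $\mathcal A$ be the family of all other active cubes. It contains finitely many near cubes, so
$$Z:=\sum_{Q\in\mathcal A}\frac{a_Q^2}{\varphi(K_0\ell_Q)}<\infty .$$
For at least half of the directions $e$, every active cube met by the ray belongs to $\mathcal A$.

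Fix such a direction. Set $z_0=0$ and $z_{i+1}=z_i+\varrho(z_i)e/2$. Let $Q_i$ be the cube containing $z_i$ with $\ell_{Q_i}\leq\varrho(z_i)<2\ell_{Q_i}$. Since $\varrho$ is $1$--Lipschitz, $Q_{i+1}$ is a neighbor of $Q_i$. All $Q_i$ belong to $\mathcal A$, while $|z_i|\to\infty$ and $n_j\to\infty$. Hence $\ell_{Q_i}=o(|z_i|)$ and $|\pi(Q_i)|\to\infty$.

Stop the sequence $(Q_i)$ once $u(\pi(Q_i))=0$, and erase its loops. We see that $|u(\pi(Q_0))|$ is at most the sum of $\Delta_Q$ over the cubes of $\mathcal A$ met by the ray. The cube $Q_0$ does not depend on $e$. Averaging over these directions and using \eqref{whit},
$$u(\pi(Q_0))^2\leq\Bigl(2\sum_{Q\in\mathcal A}a_Q\Delta_Q\Bigr)^2\leq CZ\,\cE(u).$$
This proves part (ii). \qed

\subsection{A recurrent stationary process}
Since $\alpha>d$, we have $2d/(\alpha-1)<\gamma_c$. Choose $\eta<\gamma_c$ larger than both $\gamma$ and $2d/(\alpha-1)$. Put $\beta=d/\eta$, so that $2\beta+1<\alpha$. Let $t_1$ be large and let $t_{k+1}\geq2t_k$; the growth of this sequence is specified below. Set
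$$w_k=t_k^{1+\eta},\qquad L_k=2^kw_k .$$

Let $H_k$ be the union of the faces of a cubic grid of mesh $L_k$, shifted uniformly at random and independently for each $k$. Write $y_k(z)=\dist(z,H_k)$, so that $\bbP(y_k(z)\leq y)\leq2dy/L_k$. Given the grids, let $S$ be a Poisson process with intensity
$$\lambda=\inf_k\lambda_k,\qquad\lambda_k=\mathbf 1_{\{y_k>t_k\}}\,\bigl(1\wedge(y_k/w_k)^\beta\bigr).$$
This process is stationary and is dominated by the Poisson process of unit intensity.

We first bound the hole probabilities. Let $B$ be a ball of large radius $t$. The slabs $\{y_k\leq t_k\}$ with $t_k\leq\varepsilon t$ cover a fraction of $B$ that is at most
$$C\sum_{k:\,t_k\leq\varepsilon t}\Bigl(\frac{t_k}t+\frac{t_k}{L_k}\Bigr)\leq\frac14,$$
provided $\varepsilon$ is small and $t_1$ is large. Let $\delta=t^{-d}\log^2t$. Outside these slabs, $\lambda(z)<\delta$ requires one of two events: $y_k(z)\leq t_k$ for some $k$ with $t_k>\varepsilon t$, or $y_k(z)\leq w_k\delta^{1/\beta}$ for some $k$. Their total probability is at most $C(t^{-\eta}+\delta^{1/\beta})$. By Markov's inequality, except with a probability of the same order, $\lambda\geq\delta$ on half of $B$. Hence
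$$\psi(t)\leq C(t^{-\eta}+\delta^{1/\beta})+e^{-c\log^2t}=O(t^{-\gamma}).$$

We now prove recurrence. Let $D_k$ be the cell of the $k$--th grid that contains the origin. By the Borel--Cantelli lemma, $y_k(0)>w_k$ for large $k$. So every point eventually lies in $D_k$. If $z\in D_k$ and $z+h\notin D_k$, both points are within distance $|h|$ of $H_k$. Then
$$\lambda(z)\lambda(z+h)\leq\mathbf 1_{\{|h|>t_k\}}(|h|/w_k)^{2\beta}.$$
For given $h$, the set of such $z$ has volume at most $CL_k^{d-1}|h|$. Therefore
\begin{align*}
\bbE\,\cE(\mathbf 1_{D_k})&\leq CL_k^{d-1}w_k^{-2\beta}\int_{|h|>t_k}|h|^{1+2\beta-d-\alpha}\,dh\\
&=C'\,2^{k(d-1)}\,t_k^{\eta(d-1)-d-\alpha}.
\end{align*}
The exponent of $t_k$ is negative because $\eta<\gamma_c$. We choose $t_k$ so that these bounds are summable. Then $\cE(\mathbf 1_{D_k})\to0$ a.s., and the walk is recurrent by \eqref{var}. \qed

\section{Comparison with the lattice}\label{comp}

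In this section we prove Theorem \ref{same}.

\subsection{Scaling and recurrence}
The type of $(\bbZ^d,\varphi(K\,\cdot))$ does not depend on $K>0$. To see this, take an integer $M\geq2K$. Given a finitely supported $v$, put $u(z)=v(\lfloor z/M\rfloor)$. The total conductance between the blocks with labels $a\neq b$ is at most
$$M^{2d}\varphi\bigl(M(|a-b|-\sqrt d)_+\bigr)\leq C\varphi(K|a-b|).$$
By \eqref{var}, transience for $\varphi$ implies transience for $\varphi(K\,\cdot)$. The converse is the same statement with $1/K$.

Suppose now that $(\bbZ^d,\varphi)$ is recurrent. We use \cite[Theorem 1.2 (iii)]{CFG}, which assumes that the numbers of points in unit cubes have uniformly bounded second moments. This holds in our three examples. The theorem states that $(S,\varphi)$ is a.s.\ recurrent if $\bbZ^d$ is recurrent when each pair $a,b$ is given the largest conductance between the unit cubes centered at $a$ and $b$. That conductance is at most $C\varphi(|a-b|/2)$. By the scaling property, $(S,\varphi)$ is a.s.\ recurrent.

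\subsection{An embedding of the lattice}
For $v\in S$ put $e_u(v)=\sum_y\varphi(|v-y|)(u(v)-u(y))^2$, so that $\sum_ve_u(v)=2\cE(u)$.

\begin{Le}\label{embed}
Suppose that $(\bbZ^d,\varphi)$ is transient. After a rescaling of space, there are constants $K,C$, a random map $\pi:\bbZ^d\to S$ and random radii $\rho_z\geq1$ with the following properties. All moments of $\rho_z$ are bounded uniformly in $z$, and
\begin{equation}\label{e1}
|\pi(z')-z|\leq K(\rho_z\vee|z'-z|),\qquad z,z'\in\bbZ^d .
\end{equation}
Moreover, if $|z'-z|\leq\rho_z$, then for every $u$
\begin{equation}\label{e2}
\bigl(u(\pi(z))-u(\pi(z'))\bigr)^2\leq C\rho_z^{d+2}\sum_{v\in S:\,|v-z|\leq K\rho_z}e_u(v).
\end{equation}
\end{Le}

\begin{proof}
Poisson and determinantal processes of intensity $\lambda$ satisfy $\bbP(S\cap\Lambda=\emptyset)\leq e^{-\lambda|\Lambda|}$ for bounded Borel sets $\Lambda$. In the determinantal case this holds because the number of points in $\Lambda$ is distributed as a sum of independent Bernoulli variables; see \cite[Lemma 2.4]{CFG}. Call $z\in\bbZ^d$ \emph{empty} if $z+[0,1)^d$ contains no point of $S$, and \emph{occupied} otherwise. After rescaling, any $n$ given sites are all empty with probability at most $q^n$, where $q$ is as small as we wish.

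\smallskip\noindent
\emph{These processes in $d\geq2$.} By counting lattice animals, the $*$--connected clusters of empty sites have exponential tails. The \emph{hull} of a cluster is its union with the finite components of its complement. Let $\rho_z$ be the least positive integer such that, for all $t\geq\rho_z$, every hull within distance $2t$ of $z$ has diameter at most $t/10$. Then $\rho_z$ has an exponential tail.

Let $O$ be the set of sites lying in no hull. These sites are occupied. The exterior $*$--boundary of a maximal hull lies in $O$, and it is connected \cite{Ti}. So a lattice path between two sites of $O$ can be diverted, inside $O$, around the maximal hulls that it meets.

Select a point of $S$ in the cube of each site of $O$, and let $\pi(z)$ be the selected point closest to $z$. Then \eqref{e1} holds. If $|z'-z|\leq\rho_z$, then $\pi(z)$ and $\pi(z')$ are joined by a self--avoiding chain of selected points. The chain has steps of bounded length and stays within distance $K\rho_z$ of $z$. It has at most $C\rho_z^d$ steps, and Schwarz' inequality gives \eqref{e2}.

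\smallskip\noindent
\emph{The percolation cluster.} Let $\pi(z)$ be the point of $S$ closest to $z$. Here $\psi(t)\leq Ce^{-ct}$ by \cite[Lemma 2.5]{CFG}. By \cite{AP}, for a suitable $K_1$, the probability that $a$ and $b$ are connected but have chemical distance larger than $K_1|a-b|$ is exponentially small in $|a-b|$.

Connecting through a third point at distance of order $t$, we get the following except with probability $Ce^{-ct}$: the ball $B(z,t)$ meets $S$, and any two points of $S\cap B(z,4t)$ have chemical distance at most $Ct$. Let $\rho_z$ be the least positive integer such that this holds for all integers $t\geq\rho_z$. Then \eqref{e1} and \eqref{e2} follow as before.

\smallskip\noindent
\emph{Dimension one.} Here a gap must be crossed by two long jumps. We first show that transience forces
\begin{equation}\label{tail}
\sum_{k\geq\rho}\varphi(5k)\geq c\rho^{-3},\qquad\rho\geq1 .
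\end{equation}
In the transient network $(\bbZ,\varphi(5\,\cdot))$, the energy of $i\mapsto(1-|i|/r)_+$ is bounded below uniformly in $r\geq1$. This energy is at most $C\rho^3/r+Cr\sum_{k\geq\rho}\varphi(5k)$. Taking $r$ to be a large multiple of $\rho^3$ gives \eqref{tail}.

Let $\rho=\rho_z$ be the least positive integer such that at least half of the sites $z,\dots,z+n-1$ are occupied for all $n\geq\rho$. It has an exponential tail. Let $\pi(z)$ be the point of $S$ closest to $z$. Then \eqref{e1} holds with $K=3$.

Suppose $|z'-z|\leq\rho$. Then $v=\pi(z)$ and $v'=\pi(z')$ are within distance $3\rho$ of $z$. For $y\in S$ we have
$$(u(v)-u(v'))^2\leq2(u(v)-u(y))^2+2(u(v')-u(y))^2 .$$
Multiply by $\varphi(|y-z|+3\rho)$ and sum over $y$. The right side becomes at most $2e_u(v)+2e_u(v')$. For $k\geq\rho$, the $k$--th point of $S$ to the right of $z$ is within distance $2k$ of $z$. Hence $\sum_y\varphi(|y-z|+3\rho)\geq c\rho^{-3}$ by \eqref{tail}, and \eqref{e2} follows.
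\end{proof}

\subsection{Transience}
Let $u$ be finitely supported on $S$ and put $U=u\circ\pi$. By the Borel--Cantelli lemma, $\rho_z=o(|z|)$ a.s. So $U$ is finitely supported too. With $W_{z,z'}=(\rho_z\rho_{z'})^{2d+3}$ we claim that
\begin{equation}\label{final}
\sum_{z,z'}\frac{\varphi(2K|z-z'|)}{W_{z,z'}}\,(U(z)-U(z'))^2\leq C\,\cE(u).
\end{equation}
Note first that, for every $v\in\bbR^d$,
\begin{equation}\label{overlap}
\sum_{z:\,|v-z|\leq K\rho_z}\rho_z^{-d-1}\leq C\sum_z(1+|v-z|)^{-d-1}\leq C' .
\end{equation}
If $|z-z'|\geq\rho_z$, then $|\pi(z)-\pi(z')|\leq2K|z-z'|$ by \eqref{e1}. Group these pairs according to $(\pi(z),\pi(z'))$ and use \eqref{overlap} twice. Their contribution to \eqref{final} is at most $C\cE(u)$. For the other pairs use \eqref{e2}, the summability of $\varphi(2K|\cdot|)$ on $\bbZ^d$, and \eqref{overlap}. This proves \eqref{final}.

The network $(\bbZ^d,\varphi(2K\,\cdot))$ is transient. So it carries a deterministic unit flux $f$ from $0$ to infinity with finite energy. Summation by parts gives $U(0)=\frac12\sum_{z,z'}f(z,z')(U(z)-U(z'))$. By Schwarz' inequality and \eqref{final},
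$$u(\pi(0))^2\leq C\,\cE(u)\sum_{z,z'}\frac{f(z,z')^2}{\varphi(2K|z-z'|)}\,W_{z,z'} .$$
The last sum does not depend on $u$ and has finite expectation. Hence $R(\pi(0))<\infty$ a.s., which completes the proof of Theorem \ref{same}. \qed

\end{document}
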